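\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\hmu}{\widehat\mu}
\newcommand{\tmu}{\widetilde\mu}
\newcommand{\halpha}{\widehat\alpha}
\newcommand{\hbeta}{\widehat\beta}
\newcommand{\hPhi}{\widehat\Phi}
\newcommand{\hJ}{\widehat J}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\bary}{bar}

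\title{Central limit theorems for convex generalized Fr\'echet means\\ in a Hadamard space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the fluctuations of empirical Fr\'echet $\ell$-means, where $\ell$ is a convex, strictly increasing loss. Romon and Brunel proved central limit theorems for these estimators in a locally finite metric tree, under a power-law condition on the population objective.

We prove a central limit theorem in every separable Hadamard space, for every such loss, under their moment condition. If the rescaled objective has a Mosco limit $Q$, then the rescaled estimator converges to a minimizer of $Q+Z$, where $Z$ is a Gaussian affine function on the cone of directions with zero derivative. The theorem covers the rate $\sqrt n$ and all slower rates, and in a tree it covers all rates. It requires no compactness, stratification or smoothness.

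We then ask when the hypothesis on the objective can be dropped. In a locally finite CAT(0) polyhedral complex, such as the space of phylogenetic trees, the barycenter satisfies a central limit theorem for every distribution with a finite second moment. The same statement is false in some compact $\R$-tree. We give necessary and sufficient conditions for barycenters in any Hadamard space, and for arbitrary losses in any $\R$-tree.
\end{abstract}

\section{Introduction}

\subsection{Context}

Many data sets consist of objects that can be compared but not added. Examples are sites on a river network, sequencing reads placed on a reference phylogeny, and gene trees in the space of Billera, Holmes and Vogtmann (BHV) \cite{bhv}. Acyclic networks and BHV space are Hadamard spaces, that is, complete geodesic spaces of nonpositive curvature. So are Hilbert spaces.

Given a distribution on such a space and a convex, strictly increasing loss $\ell$, a Fr\'echet $\ell$-mean minimizes the expected loss of the distance to a random point. The losses $z^2$ and $z$ give the barycenter and the median. The natural estimator minimizes the empirical loss. For many losses its rate of convergence is known with no restriction on the dimension \cite{escande,schotz}. Its limit distribution is more delicate. At a singular point the estimator may be confined to a part of the tangent cone, or stick to the point altogether \cite{hotz,lammers,jaffe}.

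Central limit theorems for barycenters are known on manifolds \cite{bp}, open books \cite{hotz} and planar cones \cite{kale}, and under conditions on the distribution in orthant spaces \cite{bardenle}. The most general one that we know is due to Mattingly, Miller and Tran \cite{mmt}. They work in smoothly stratified spaces and allow positive curvature, which we do not. They assume that the distribution is \emph{amenable} (squared distances have dominated second directional derivatives) and \emph{immured} (logarithms of sample barycenters lie in the convex cone generated by the support).

For other losses, Brunel \cite{brunel} treats Riemannian manifolds, and Ferger \cite{ferger} gives necessary and sufficient conditions on the real line. Our starting point is the work of Romon and Brunel \cite{rb}, who treat all convex losses in a locally finite metric tree. They show that a mean is sticky, one-sided partly sticky or two-sided partly sticky. In the last two cases they prove central limit theorems \cite[Theorems 4.12 and 4.16]{rb}, assuming that the derivative of the objective behaves like a power near the mean.

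\subsection{Contributions and outline}

Our aim is to extend these theorems from metric trees to all separable Hadamard spaces, and to find out how much regularity of the objective is needed.

\begin{itemize}
\item In Section~\ref{sec:means} we describe the cone $C$ of directions with zero derivative. It replaces the three regimes of \cite{rb}, and it carries a Gaussian affine function $Z$ (Proposition~\ref{prop:cone}).

\item In Section~\ref{sec:clt} we prove the general central limit theorem (Theorem~\ref{thm:main}). If the space of directions is compact, its hypothesis on the objective always holds along subsequences (Proposition~\ref{prop:compact}). For barycenters we show that a central limit theorem, jointly with the empirical measure, is equivalent to directional differentiability of the barycenter map (Theorem~\ref{thm:iff}).

\item In Section~\ref{sec:special} we show that in a polyhedral space a finite second moment is enough for the barycenter (Theorem~\ref{thm:poly} and Corollary~\ref{cor:poly}). In an $\R$-tree we replace the power-law condition of \cite{rb} by a necessary and sufficient one (Theorem~\ref{thm:tree}). Finally, we show that there is no unconditional central limit theorem for barycenters in compact Hadamard spaces (Proposition~\ref{prop:comb}).
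\end{itemize}

One case is left open. Outside trees, we reach rates faster than $\sqrt n$ only when the support is rich enough, in the sense of Assumption~\ref{as:scale}(c).

Several ideas come from earlier work. The use of epi-convergence for $M$-estimators goes back to \cite{king,geyer}. The escape cone, and the description of the limit through a Gaussian field or a derivative of the barycenter map, appear in \cite{mmt}. We use no entropy bounds. We rely instead on algorithmic stability \cite{bousquet,ssss}, which gives rates in \cite{escande,schotz}. We obtain limit laws from it by conditioning on the cells of a fine partition that contain the observations. The coupling in Lemma~\ref{lem:near} is in the spirit of \cite{chatterjee}. All proofs are in Appendix~\ref{app}.

\subsection{Notations and terminology}

$\overline B(x,r)$ is a closed ball and $[x,y]$ a geodesic segment. We write $\nu g=\int g\,d\nu$ and $\mu_A=\mu(\cdot\mid A)$. The one-sided derivatives of $\ell$ are $\ell'_\pm$, with $\ell'_-(0)=0$. Convex and affine functions are meant along geodesics. A function $J$ is $\lambda$-strongly convex if $t\mapsto J(\gamma_t)-\lambda t^2/2$ is convex for each unit-speed geodesic $\gamma$. If it is also continuous, it has a unique minimizer $\beta$, and $J\ge J(\beta)+\frac\lambda2d(\cdot,\beta)^2$. A metric space is proper if its closed balls are compact. $F_N$ is the distribution function of $N\sim N(0,1)$. Partitions are finite and Borel, with cells of positive mass. The letter $c$ denotes positive constants that do not depend on $n$.

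\section{Fr\'echet $\ell$-means in a Hadamard space}\label{sec:means}

\subsection{Terminology and setting}

Throughout, $(H,d)$ is a separable Hadamard space; see \cite{bacak,bh} for background. We use the quadruple inequality \cite[Proposition 2.4]{sturm}:
\begin{equation}\label{eq:quad}
|d(\alpha,x)^2-d(\beta,x)^2-d(\alpha,x')^2+d(\beta,x')^2|\le 2\,d(\alpha,\beta)\,d(x,x').
\end{equation}

\begin{definition}
Let $\ell:[0,\infty)\to\R$ be convex and strictly increasing, let $X\sim\mu$ take values in $H$, and let $o\in H$. We put
\[
d_x=d(o,x),\qquad f_x(\alpha)=\ell(d(\alpha,x))-\ell(d_x),\qquad \phi(\alpha)=\E f_X(\alpha).
\]
The minimizers of $\phi$ are the \emph{Fr\'echet $\ell$-means} of $\mu$.
\end{definition}

The following assumption is in force in the whole paper. Its moment condition is Assumption 4 of \cite{rb}.

\begin{assumption}\label{as:moment}
For some $\rho>0$, the function $L(x)=\ell'_+(d_x+\rho)$ is in $L^2(\mu)$. The point $o$ minimizes $\phi$, and $\mu\ne\delta_o$.
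\end{assumption}

Thus $\phi$ takes values in $[0,\infty]$. Each $f_x$ is convex, and it is $L(x)$-Lipschitz on $\overline B(o,\rho)$. We do not assume that $o$ is the only minimizer.

\subsection{Directional derivatives and stickiness}

Let $(T,d_T)$ be the completed tangent cone at $o$, with apex $0$ and $|v|=d_T(0,v)$. It is a separable Hadamard space \cite[Theorem II.3.19]{bh}. The map $\log:H\to T$ is $1$-Lipschitz, and $|\log\alpha|=d(o,\alpha)$.

\begin{definition}
For $v\in T$, let $b_x(v)=-|v|\cos\angle(v,\log x)$ if $x\ne o$, and $b_o(v)=|v|$. We put
\[
D_x(v)=\max\{\ell'_+(d_x)b_x(v),\ \ell'_-(d_x)b_x(v)\},\qquad D(v)=\E D_X(v).
\]
The \emph{escape cone} is $C=\{v\in T:D(v)=0\}$. We denote by $\Aff$ the space of Lipschitz affine functions on $C$ that vanish at $0$, normed by the Lipschitz constant.
\end{definition}

Let $X_1,X_2,\dots$ be i.i.d.\ with law $\mu$, and let $\hmu_n$ be the empirical measure of the first $n$. We write $\halpha_n$ for an arbitrary measurable minimizer of $\sum_{i\le n}f_{X_i}$. Minimizers exist because this function is convex, continuous and coercive.

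\begin{proposition}\label{prop:cone}
\begin{enumerate}
\item $D_x$ is convex, positively homogeneous and $L(x)$-Lipschitz, and $f_x\ge D_x\circ\log$. Moreover $D\ge0$, so $C$ is a closed convex cone.
\item $\Aff$ is a separable Hilbert space. The restriction $\xi$ of $D_X$ to $C$ is a centered, square-integrable random element of $\Aff$.
\item If $\inf_{|v|=1}D(v)>0$, then almost surely $\halpha_n=o$ for all large $n$.
\end{enumerate}
\end{proposition}

From now on, $Z$ is a centered Gaussian element of $\Aff$ with the same covariance as $\xi$. Thus $\E Z(u)Z(v)=\E D_X(u)D_X(v)$ for $u,v\in C$.

\begin{remark}
Item 3 extends the sticky law of large numbers \cite[Theorem 4.4(1)]{rb}; for barycenters see \cite{lammers}. In a tree, $C$ is a point, a ray or a line. These are the sticky, one-sided and two-sided regimes of \cite{rb}.
\end{remark}

\section{Central limit theorems}\label{sec:clt}

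\subsection{The profile of the objective}

A \emph{scale} is a sequence of positive numbers $r_n\to0$. Given a scale, we write
\[
d_n=d/r_n,\qquad \log_n=r_n^{-1}\log,\qquad \Phi_n=\sqrt n\,\phi/r_n .
\]
We use weak convergence in $T$ only through the following facts \cite[Sections 3.1 and 3.2]{bacak}. Weak limits are unique, convergent sequences converge weakly, and weakly convergent sequences are bounded. Every bounded sequence has a weakly convergent subsequence. Continuous convex functions are weakly sequentially lower semicontinuous. In a proper space, weak and strong convergence therefore agree.

\begin{definition}\label{def:profile}
A function $Q:T\to[0,\infty]$ is a \emph{profile} of $\phi$ at scale $(r_n)$ if the following hold.
\begin{enumerate}
\item[(P1)] If $Q(v)<\infty$, there are $\alpha_n$ with $\log_n\alpha_n\to v$ and $\limsup\Phi_n(\alpha_n)\le Q(v)$.
\item[(P2)] If $\log_n\alpha_n\to v$ weakly along a subsequence, then $\liminf\Phi_n(\alpha_n)\ge Q(v)$ along it.
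\end{enumerate}
\end{definition}

This is Mosco convergence, read through the logarithm map. A profile vanishes at $0$. It is infinite outside $C$, because $\Phi_n\ge\sqrt n\,D\circ\log_n$.

\subsection{The general theorem}

\begin{assumption}\label{as:scale}
At least one of the following holds.
\begin{enumerate}
\item[(a)] $\liminf\sqrt n\,r_n>0$.
\item[(b)] $H$ is an $\R$-tree.
\item[(c)] There are $x_1,\dots,x_m\in\supp\mu\setminus\{o\}$ and $\kappa\in(0,1]$ such that, for all $\alpha,\beta$ near $o$, $\max_j|d(\alpha,x_j)-d(\beta,x_j)|\ge\kappa\,d(\alpha,\beta)$.
\end{enumerate}
\end{assumption}

At the usual scale $r_n=n^{-1/2}$, and at slower ones, this is no restriction. Condition (c) holds for instance in $\R^k$ when $\supp\mu$ lies in no hyperplane through $o$.

\begin{theorem}[Central limit theorem]\label{thm:main}
Suppose that Assumption~\ref{as:scale} holds and that $Q$ is a profile of $\phi$ at scale $(r_n)$.
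\begin{enumerate}
\item Almost surely, either $Q+Z$ has a unique minimizer of least norm on $C$, which we call $V$, or it has no minimizer, and we set $V=\infty$.
\item For every Lipschitz $\psi:T\to\R$ with bounded support, and with $\psi(\infty)=0$,
\[
\E\,\psi\big(r_n^{-1}\log\halpha_n\big)\longrightarrow\E\,\psi(V).
\]
\item If $V\ne\infty$ almost surely, then $r_n^{-1}\log\halpha_n\to V$ in distribution. This is the case if $Q(v)/|v|\to\infty$ as $|v|\to\infty$.
\end{enumerate}
The same holds when $n$ runs through any infinite set of integers.
\end{theorem}

\begin{example}
Let $\ell(z)=z^2$, and suppose that $H$ is a cone with apex $o$, of any dimension. Then $T=H$ and $\Phi_n(v/\sqrt n)=|v|^2+\sqrt n\,D(v)$ at scale $n^{-1/2}$. The profile equals $|v|^2$ on $C$. Hence $\sqrt n\,\halpha_n$ converges in distribution to the minimizer of $|v|^2+Z(v)$ on $C$. This contains the central limit theorem in a Hilbert space.
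\end{example}

\begin{proposition}\label{prop:compact}
Suppose that the space of directions at $o$ is compact. At any scale, every subsequence has a further subsequence along which $\phi$ has a profile. In particular, for $\ell(z)=z^2$ the sequence $\sqrt n\log\halpha_n$ is tight, and all its limit laws have the form given in Theorem~\ref{thm:main}.
\end{proposition}

\subsection{A necessary and sufficient condition for barycenters}

We write $\bary(\nu)$ for the barycenter of $\nu$. When $\ell(z)=z^2$, Assumption~\ref{as:moment} says that $\mu$ is nondegenerate, has a finite second moment, and has barycenter $o$.

\begin{theorem}\label{thm:iff}
Let $\ell(z)=z^2$. The following are equivalent.
\begin{enumerate}
\item[(a)] For every bounded Borel $h$ with $\mu h=0$, the vector $t^{-1}\log\bary((1+th)\mu)$ converges in $T$ as $t\downarrow0$.
\item[(b)] For every partition $\mathcal P$, the pair formed by $\sqrt n\log\halpha_n$ and $\big(\sqrt n(\hmu_n-\mu)(A)\big)_{A\in\mathcal P}$ converges in distribution.
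\end{enumerate}
\end{theorem}

\section{The special cases of polyhedral spaces and trees}\label{sec:special}

\subsection{Polyhedral spaces}

We call $H$ \emph{polyhedral} if it is a locally finite simplicial complex, made of Euclidean simplices glued by isometries of faces, with its intrinsic metric. After subdivision, this covers the metric trees of \cite{rb}, open books, BHV spaces and all locally finite CAT(0) cube complexes. In such a space, $T$ is proper and $\log$ is an isometry from some ball $\overline B(o,\rho_0)$ onto the corresponding ball of $T$ \cite[Theorem I.7.39]{bh}. We identify these balls.

\begin{theorem}\label{thm:poly}
Let $H$ be polyhedral and let $\ell$ be $C^2$ on $(0,\infty)$. For $z>0$ put
\[
M(z)=\sup\{\ell''(y)+\ell'(y)/y:\ z/2\le y\le z+\rho\}.
\]
Assume that $\E[M(d_X);X\ne o]<\infty$. If $\mu(\{o\})>0$, assume also that $\ell'_+$ is differentiable at $0$. Then:
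\begin{enumerate}
\item For $v\in C$, the limit $Q(v)=\lim_{t\downarrow0}t^{-2}\phi(tv)$ exists and is finite. Extended by $+\infty$ outside $C$, it is a profile at scale $n^{-1/2}$.
\item For $v\in C$,
\[
Q(v)\ge\tfrac12\,\E\Big[\ell''(d_X)\,b_X(v)^2+\frac{\ell'(d_X)}{d_X}\big(|v|^2-b_X(v)^2\big);\ X\neq o\Big].
\]
\item If $Q>0$ on $C\setminus\{0\}$, for instance if $\ell''>0$ on $(0,\infty)$, then $\sqrt n\log\halpha_n\to V$ in distribution.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:poly}
In a polyhedral space, $\sqrt n\log\halpha_n$ converges in distribution in each of the following cases, with no other condition on $\mu$.
\begin{enumerate}
\item $\ell(z)=z^2$ and $\mu$ has a finite second moment. The limit is the unique minimizer of $Q+Z$.
\item $\ell(z)=z^p$ with $p>2$, and $\mu$ has a finite moment of order $2p-2$.
\item $\ell$ is the pseudo-Huber loss $\sqrt{1+z^2}-1$, and $\mu$ is arbitrary.
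\end{enumerate}
\end{corollary}

\begin{remark}
The mean may lie in a stratum of any codimension, and $\mu$ may charge any stratum. Amenability and immuredness are not assumed. For the median, Theorem~\ref{thm:poly} requires $\E[1/d_X;X\neq o]<\infty$, and $Q>0$ on $C\setminus\{0\}$ unless $\log X$ is almost surely aligned with some direction in $C$.
\end{remark}

\subsection{Trees}

Let $H$ be a complete separable $\R$-tree. Vertices may have infinite degree, and branching points may be dense. The cone $T$ has one ray for each component of $H\setminus\{o\}$. As in \cite[Theorem 3.2]{rb}, at most two rays lie in $C$. If none does, then Proposition~\ref{prop:cone}(3) applies. We check both facts in Appendix~\ref{app:special}.

Otherwise we identify $C$ with $[0,\infty)$ or $\R$. Let $\gamma$ be a unit-speed geodesic, defined near $0$ in $C$, with $\log\gamma(z)=z$. Its germ at $0$ is unique. Put $\Psi=\phi\circ\gamma$ and $\sigma^2=\E D_X(1)^2\in(0,\infty)$. Given a scale, let
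\[
G_n(t)=F_N\big(\sqrt n\,\Psi'_+(r_nt)/\sigma\big),
\]
with $G_n(t)=0$ for $t<0$ when $C=[0,\infty)$. For each $t$, this is defined for all large $n$.

\begin{theorem}\label{thm:tree}
Let $H$ be an $\R$-tree with $C\ne\{0\}$, and let $(r_n)$ be any scale.
\begin{enumerate}
\item If $G_n$ converges to an increasing function $G$ at the continuity points of $G$, then $\E\psi(\log_n\halpha_n)\to\int_C\psi\,dG$ for every Lipschitz $\psi$ with bounded support.
\item $\log_n\halpha_n$ converges in distribution if and only if $G_n$ converges weakly to a distribution function $G$. The limit is then carried by $C$ and has distribution function $G$.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{rb} it is assumed that $\Psi'_+(z)\sim K_+z^{a_+}$ as $z\downarrow0$, and in the two-sided case that $\Psi'_+(z)\sim-K_-|z|^{a_-}$ as $z\uparrow0$. At scale $n^{-1/(2a_+)}$ this gives $G(t)=F_N(K_+t^{a_+}/\sigma)$ for $t>0$, and the other side is similar. Thus Theorem~\ref{thm:tree} contains \cite[Theorems 4.12 and 4.16]{rb}. When $a_+\ne a_-$, one uses item 1 at both scales. On the real line, see also \cite{ferger}.
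\end{remark}

\subsection{Failure of the central limit theorem}

It is natural to ask whether Corollary~\ref{cor:poly}(1) holds in every Hadamard space. It does not, even for bounded observations in dimension one.

\begin{proposition}\label{prop:comb}
Let $H$ be the compact $\R$-tree obtained from $[-1,1]$ by attaching, for each $k\ge1$, a segment of length $2^{-k}$ at the point $4^{-k}$. Let $\mu$ put mass $2^{-k-1}$ at the tip of the $k$th segment and mass $1/2$ at $-10/21$. Let $\ell(z)=z^2$. Then the barycenter is $o=0$, and $\sqrt n\log\halpha_n$ does not converge in distribution. No other scale gives a limit different from $\delta_0$.
\end{proposition}

\appendix
\section{Proofs}\label{app}

\subsection{Proofs for Section~\ref{sec:means}}

\begin{proof}[Proof of Proposition~\ref{prop:cone}]
1. For $x\ne o$, $b_x$ is the Busemann function of the ray of $T$ through $\log x$. Hence every $b_x$ is convex and $1$-Lipschitz, and the stated properties of $D_x$ follow. Let $\gamma:[0,1]\to[o,\alpha]$ be a geodesic. By the first variation formula \cite[Corollary II.3.6]{bh}, $D_x(\log\alpha)$ is the right derivative at $0$ of the convex function $f_x\circ\gamma$. So it is at most $f_x(\alpha)$. By dominated convergence, $D(\log\alpha)$ is the right derivative of $\phi\circ\gamma$ at $0$, which is nonnegative. Homogeneity and continuity give $D\ge0$ on $T$.

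2. On a CAT(0) space, the Lipschitz affine functions modulo constants form a Hilbert space for the Lipschitz norm \cite[Section 4]{ls}. We apply this to $C$. The evaluations at a countable dense subset of $C$ separate the elements of $\Aff$. They therefore span a dense subspace of the dual, and $\Aff$ is separable.

Let $u,v\in C$ have midpoint $w$. The variable $D_X(u)+D_X(v)-2D_X(w)$ is nonnegative and has mean zero, so it vanishes almost surely. By separability and continuity, $D_X$ is almost surely affine on $C$. Its evaluations are measurable, so $\xi$ is a random element of $\Aff$. Finally $\|\xi\|\le L(X)$ and $\E\xi=D|_C=0$.

3. Restrict $D_x$ to unit vectors and use the supremum norm. For $x\ne o$, $D_x$ depends continuously on $\ell'_\pm(d_x)$ and on the direction of $\log x$. So $D_X$ is an integrable random element of a separable Banach space. By the strong law of large numbers, almost surely $\sum_{i\le n}D_{X_i}>0$ on $T\setminus\{0\}$ for all large $n$. Item 1 then gives $\sum_{i\le n}f_{X_i}(\alpha)>0$ for all $\alpha\ne o$.
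\end{proof}

\subsection{Proofs for Section~\ref{sec:clt}}

Fix a scale and a number $R\ge2$. We take $n$ so large that $Rr_n\le\rho$, and we write
\[
B_n=\overline B(o,Rr_n),\qquad g_\alpha(x)=f_x(\alpha)/r_n,\qquad \hPhi_n(\alpha)=\sqrt n\,\hmu_ng_\alpha .
\]
Thus $\Phi_n(\alpha)=\sqrt n\,\mu g_\alpha$, and $|g_\alpha|\le RL$ for $\alpha\in B_n$. All suprema over $B_n$ below can be taken over a countable dense set, so they are measurable.

For $\alpha\ne\beta$, let $s_x=s_x(\alpha,\beta)=(d(\alpha,x)-d(\beta,x))/d(\alpha,\beta)\in[-1,1]$, and let $\Sigma_x=d(\alpha,x)+d(\beta,x)$. By \eqref{eq:quad}, $|s_x\Sigma_x-s_{x'}\Sigma_{x'}|\le2d(x,x')$. Also $|\Sigma_x-\Sigma_{x'}|\le2d(x,x')$. Hence
\begin{equation}\label{eq:slope}
|s_x-s_{x'}|\le4\,d(x,x')/d_x\qquad\text{if }x\ne o\text{ and }\alpha,\beta\in\overline B(o,d_x/2).
\end{equation}

By separability, for each $\eps>0$ we can fix a finite family $\mathcal S_\eps$ of disjoint Borel sets, of total mass at least $1-\eps$, with the following property. Each $S\in\mathcal S_\eps$ is either $\{o\}$, or satisfies $d(o,S)>0$ and $\diam S\le\eps\,d(o,S)$, with $\ell'_\pm(d_x)$ varying by at most $\eps$ on $S$. By \eqref{eq:slope}, for all large $n$,
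\begin{equation}\label{eq:cells}
|s_x-s_{x'}|\le4\eps\qquad\text{for }x,x'\in S\in\mathcal S_\eps\text{ and }\alpha,\beta\in B_n .
\end{equation}

\begin{lemma}\label{lem:ulln}
Let $\theta>0$ and $m_n\to\infty$. Let $\widehat\nu_m$ be the empirical measure of $m$ independent draws from $\nu$. Then $\E\sup_{\alpha\in B_n}|\widehat\nu_mg_\alpha-\nu g_\alpha|\to0$, uniformly over $m\ge m_n$ and probability measures $\nu\le\mu/\theta$.
\end{lemma}

\begin{proof}
Pick a point $x_S$ in each $S\in\mathcal S_\eps$. Let $\bar g_\alpha$ equal $g_\alpha(x_S)$ on $S$ and $0$ outside these sets, and let $\eta_n=\sup_{\alpha\in B_n}|g_\alpha-\bar g_\alpha|$. Put $z_x=(d(\alpha,x)-d_x)/r_n\in[-R,R]$. For fixed $x\neq o$,
\[
g_\alpha(x)-\max\{\ell'_+(d_x)z_x,\ \ell'_-(d_x)z_x\}\to0\quad\text{uniformly in }\alpha\in B_n .
\]
For $x\in S$, \eqref{eq:cells} gives $|z_x-z_{x_S}|\le4\eps R$. So $\limsup\eta_n\le R\eps(1+4L)$ on $\bigcup S$, and $\eta_n\le RL$ elsewhere. By Fatou's lemma, $\limsup_n\mu\eta_n$ tends to $0$ with $\eps$. The expectation in the statement is at most $2\mu\eta_n/\theta+Rm^{-1/2}\sum_SL(x_S)$.
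\end{proof}

\begin{lemma}\label{lem:flat}
Suppose that, along a subsequence, $\alpha_n\in B_n$, $\mu g_{\alpha_n}\to0$ and $\log_n\alpha_n\to v$ weakly. Then $v\in C$, $|v|\le R$, and $g_{\alpha_n}\to D_\bullet(v)$ in $L^1(\mu)$. Consequently,
\[
\sup_{\alpha\in B_n:\ \mu g_\alpha\le\eta}\ \ \inf_{v\in C,\ |v|\le R}\ \mu|g_\alpha-D_\bullet(v)|\longrightarrow0\qquad\text{as }n\to\infty\text{ and }\eta\to0.
\]
\end{lemma}

\begin{proof}
We have $g_{\alpha_n}(x)\ge D_x(\log_n\alpha_n)$. Weak lower semicontinuity gives $\liminf g_{\alpha_n}(x)\ge D_x(v)$ and $|v|\le R$. By dominated convergence, the negative part of $g_{\alpha_n}-D_\bullet(v)$ tends to $0$ in $L^1$. The integral of this difference tends to $-D(v)\le0$. So $D(v)=0$, and the positive part tends to $0$ as well. The last claim follows by contradiction, on extracting a weakly convergent subsequence.
\end{proof}

The next lemma shows that approximate minimizers of the empirical objective are close to each other. It is the only place where Assumption~\ref{as:scale} is used.

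\begin{lemma}\label{lem:near}
Let $\mathcal N_\eta=\{\alpha\in B_n:\hPhi_n(\alpha)<\inf_{B_n}\hPhi_n+\eta\}$. Under Assumption~\ref{as:scale}, for each $\delta>0$,
\[
\lim_{\eta\to0}\limsup_n\PP(\diam\mathcal N_\eta\ge\delta r_n)=0.
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $\mu(A)=p>0$ and $\eta\le1$. We show that the oscillation of $\alpha\mapsto\mu_Ag_\alpha$ on $\mathcal N_\eta$ is at most $Y_n+o_\PP(1)$, where $Y_n\ge0$ and $\limsup\E Y_n\le c\sqrt\eta$. Here $c$ does not depend on $\eta$.

Put $k(\alpha)=\mu_Ag_\alpha-\mu g_\alpha$, so that $|k|\le c$ on $B_n$. Let $\tau=\sqrt\eta$. Independently for each $i$, with probability $\tau/\sqrt n$, replace $X_i$ by a fresh draw from $\mu_A$. A star marks objects built from the new sample. The $\chi^2$-divergence of the new marginal law from $\mu$ is at most $\tau^2/(np)$. So the total variation distance between the laws of the two samples is at most $(e^{\tau^2/p}-1)^{1/2}\le c\tau$.

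The number of replaced points is $\tau\sqrt n(1+o_\PP(1))$. Lemma~\ref{lem:ulln} therefore gives $\sup_{B_n}|\hPhi_n^*-\hPhi_n-\tau k|=o_\PP(1)$. For $\alpha\in\mathcal N_\eta$ and $\alpha^*\in\mathcal N_\eta^*$, add the inequalities $\hPhi_n(\alpha)<\hPhi_n(\alpha^*)+\eta$ and $\hPhi_n^*(\alpha^*)<\hPhi_n^*(\alpha)+\eta$. This yields
\[
\sup_{\mathcal N_\eta^*}k\le\inf_{\mathcal N_\eta}k+2\eta/\tau+o_\PP(1).
\]
Since $k$ is bounded,
\[
\E\sup_{\mathcal N_\eta}k\le\E\sup_{\mathcal N^*_\eta}k+c\tau\le\E\inf_{\mathcal N_\eta}k+c\sqrt\eta+o(1).
\]
We take $Y_n$ to be the oscillation of $k$ on $\mathcal N_\eta$. By Lemma~\ref{lem:ulln}, $\mu g_\alpha=\hPhi_n(\alpha)/\sqrt n+o_\PP(1)$ uniformly on $B_n$. So the oscillation of $\mu g_\alpha$ on $\mathcal N_\eta$ is $o_\PP(1)$, and the claim follows.

\emph{Step 2.} In cases (a) and (b) of Assumption~\ref{as:scale}, take $m=1$, $\kappa=1/2$ and any $x_1\in\supp\mu\setminus\{o\}$. In all cases, let $A_j=\overline B(x_j,\kappa d_{x_j}/8)$, which has positive mass. Let $n$ be large and let $\alpha\neq\beta$ be in $\mathcal N_\eta$. For $x\in A_j$, \eqref{eq:slope} gives $|s_x-s_{x_j}|\le\kappa/2$, and the distances from $x$ to $B_n$ lie in $[d_{x_j}/4,2d_{x_j}]$. On these intervals, all slopes of $\ell$ are at least some $c_0>0$.

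Suppose that $|s_{x_j}|\ge\kappa$ for some $j$. Then $s_x$ has constant sign on $A_j$ and $|s_x|\ge\kappa/2$. Hence
\[
d_n(\alpha,\beta)\le\frac2{c_0\kappa}\,|\mu_{A_j}g_\alpha-\mu_{A_j}g_\beta|,
\]
and Step 1 controls the right side.

Otherwise we are in case (a) or (b), and $|s_x|\le3/4$ on $A_1$. Let $w$ be the midpoint of $[\alpha,\beta]$, and let $t=d(\alpha,\beta)$. For $x\in A_1$, the CAT(0) inequality gives
\[
d(w,x)^2\le(\Sigma_x/2)^2-(1-s_x^2)t^2/4,\qquad\text{so}\qquad \Sigma_x/2-d(w,x)\ge ct^2 .
\]
In an $\R$-tree we have instead $\Sigma_x/2-d(w,x)=(1-|s_x|)t/2\ge t/8$. All the $f_x$ are convex, so
\[
\eta\ge\tfrac12\big(\hPhi_n(\alpha)+\hPhi_n(\beta)\big)-\hPhi_n(w)\ge c\,\hmu_n(A_1)\times
\begin{cases}\sqrt n\,r_n\,d_n(\alpha,\beta)^2&\text{in case (a)},\\ \sqrt n\,d_n(\alpha,\beta)&\text{in case (b)}.\end{cases}
\]
In both cases, $d_n(\alpha,\beta)\le c\sqrt\eta$ on the event $\{\hmu_n(A_1)\ge\mu(A_1)/2\}$, whose probability tends to $1$.
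\end{proof}

The following is the replace-one argument of \cite{bousquet,ssss}, for independent variables with different laws.

\begin{lemma}\label{lem:stab}
Let $Y_1,\dots,Y_n$ be independent, and let $Y'_1,\dots,Y'_n$ be an independent copy. Let $\hJ=J_0+\sum_iF_i(\cdot,Y_i)$ be a function on a separable Hadamard space that is continuous and $\lambda$-strongly convex for all values of the $Y_i$. Suppose that the $F_i(\cdot,y)$ vanish at a common point, and that $F_i(\cdot,Y_i)-F_i(\cdot,Y_i')$ is $\Lambda_i$-Lipschitz with $\Lambda_i\in L^2$. Let $\hbeta$ and $\beta$ minimize $\hJ$ and $J=\E\hJ$. Then $\E[\hJ(\beta)-\hJ(\hbeta)]$ and $\lambda\,\E\,d(\hbeta,\beta)^2$ are both at most $\sum_i\E\Lambda_i^2/(2\lambda)$.
\end{lemma}

\begin{proof}
Let $\hbeta_i$ be the minimizer obtained when $Y_i$ is replaced by $Y'_i$, and let $U_i=F_i(\cdot,Y_i)-F_i(\cdot,Y'_i)$. Strong convexity of the two objectives gives
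\[
\lambda\,d(\hbeta,\hbeta_i)^2\le U_i(\hbeta_i)-U_i(\hbeta)\le\Lambda_i\,d(\hbeta,\hbeta_i).
\]
So $d(\hbeta,\hbeta_i)\le\Lambda_i/\lambda$, and the middle term is at most $\Lambda_i^2/\lambda$. Replacing all the variables in turn shows that $\hbeta$ has a finite second moment, so the expectations below are finite. Exchanging $Y_i$ and $Y'_i$ gives $\E U_i(\hbeta_i)=-\E U_i(\hbeta)$. Hence
\[
\E[J(\hbeta)-\hJ(\hbeta)]=-\sum_i\E U_i(\hbeta)\le\sum_i\E\Lambda_i^2/(2\lambda).
\]
The left side equals $\E[J(\hbeta)-J(\beta)]+\E[\hJ(\beta)-\hJ(\hbeta)]$. Each bracket is at least $\frac\lambda2d(\hbeta,\beta)^2$.
\end{proof}

For a partition $\mathcal P$, we put
\[
\tmu_n=\sum_{A\in\mathcal P}\hmu_n(A)\mu_A,\qquad \tau(\mathcal P)^2=\E\|\xi-\E[\xi\mid\mathcal P]\|^2 .
\]
Simple functions are dense in $L^2(\mu;\Aff)$, so $\tau(\mathcal P)$ can be made arbitrarily small. For $\lambda>0$, let $P_\lambda(\alpha)=\frac\lambda2d_n(\alpha,o)^2$, which is $\lambda$-strongly convex for $d_n$. The next lemma replaces $\hmu_n$ by $\tmu_n$, whose randomness is finite-dimensional.

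\begin{lemma}\label{lem:strat}
Let $\hbeta_n$ minimize $\hJ(\alpha)=\hPhi_n(\alpha)+P_\lambda(\alpha)$ over $B_n$. Let $\beta_n$ minimize $\sqrt n\,\tmu_ng_\alpha+P_\lambda(\alpha)$ over $B_n$. For each $\delta>0$,
\[
\limsup_n\PP\big(d_n(\hbeta_n,\beta_n)>\delta\big)\le\frac{12R\,\tau(\mathcal P)}{\lambda\delta^2}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal F_1$ record the cell of $\mathcal P$ that contains each $X_i$. We condition on $\mathcal F_1$, so that $\tmu_n$ and $\beta=\beta_n$ are fixed. We may assume that $\mu/2\le\tmu_n\le2\mu$, since this has probability tending to $1$. The estimates below are uniform over such outcomes of $\mathcal F_1$.

\emph{Step 1: linearizing the loss.} Let $\mathcal K$ be the set of $q\in L^2(\mu)$ with $\ell'_-(d(\beta,x))\le q(x)\le\ell'_+(d(\beta,x))$. It is convex and weakly compact. For $q\in\mathcal K$ we have $0\le q\le L$ and
\begin{equation}\label{eq:subgrad}
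g_\alpha(x)-g_\beta(x)\ge g^q_\alpha(x):=q(x)\big(d(\alpha,x)-d(\beta,x)\big)/r_n .
\end{equation}
Put $F(q,\alpha)=\sqrt n\,\tmu_ng^q_\alpha+P_\lambda(\alpha)-P_\lambda(\beta)$. This is affine and weakly continuous in $q$, and convex in $\alpha$.

Fix $\alpha\in B_n$. Choose $q(x)$ to be the upper bound if the derivative of $d(\cdot,x)$ at $\beta$ along $[\beta,\alpha]$ is nonnegative, and the lower bound otherwise. By convexity, $F(q,\alpha)$ is at least the derivative at $\beta$, along $[\beta,\alpha]$, of the function that $\beta$ minimizes. Hence $\max_qF(q,\alpha)\ge0$.

Fan's minimax theorem \cite[Theorem 2]{fan} states that $\max_q\inf_\alpha F=\inf_\alpha\max_qF$ if $F$ is concave and upper semicontinuous in $q$ on a compact convex set, and if for all $\alpha_0,\alpha_1$ and $t\in[0,1]$ some $\alpha_t$ satisfies $F(\cdot,\alpha_t)\le(1-t)F(\cdot,\alpha_0)+tF(\cdot,\alpha_1)$. Geodesics supply $\alpha_t$. So we can fix $q\in\mathcal K$ such that $\beta$ minimizes $F(q,\cdot)$ over $B_n$.

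\emph{Step 2: a second partition.} Let $0<2\eps<\min_{A\in\mathcal P}\mu(A)$. Intersect the sets of $\mathcal S_\eps$ with the cells of $\mathcal P$ and with the sets $\{i\eps\le q<(i+1)\eps\}$. Since $q\le L$ and $L$ is bounded on $\bigcup S$, this gives at most $N_\eps$ sets, where $N_\eps$ depends neither on $n$ nor on $q$. Keep those of mass at least $\theta=\eps/N_\eps$. The complement $U$ of their union has mass at most $2\eps$, so each $A\in\mathcal P$ contains a kept set. Add $U\cap A$ to one such set. We obtain a partition $\mathcal Q$ that refines $\mathcal P$ and whose cells have mass at least $\theta$.

Let $X,X'$ have law $\mu$ and be conditionally i.i.d.\ given their common cell in $\mathcal Q$. Let $\Lambda$ be the Lipschitz constant of $q(X)d(\cdot,X)-q(X')d(\cdot,X')$ on $B_n$. Always $\Lambda\le L(X)+L(X')$. If $X,X'\notin U$, an event of probability at least $1-4\eps$, then $\Lambda\le\eps+4\eps L(X)$ for large $n$ by \eqref{eq:cells}. Since $L\in L^2(\mu)$, we get $\E\Lambda^2\le e(\eps)$ for large $n$. Here $e(\eps)$ depends only on $\eps$ and the law of $L(X)$, and it tends to $0$ with $\eps$.

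\emph{Step 3: reweighting the sample.} For $K\in\mathcal Q$, let $W_K=\sqrt n(\hmu_n-\tmu_n)(K)$. It is centered with variance at most $1$, so $\sum_K|W_K|=O_\PP(1)$. We may therefore assume that $\hmu_n(K)\ge\tmu_n(K)/2$ for all $K$. Let $\hmu_{n,K}$ be the empirical measure of the observations in $K$, and let $\nu_n=\sum_K\tmu_n(K)\hmu_{n,K}$. Then $\sqrt n(\hmu_n-\nu_n)=\sum_KW_K\hmu_{n,K}$. Put $\hJ^q(\alpha)=\sqrt n\,\nu_ng^q_\alpha+P_\lambda(\alpha)$. Strong convexity and \eqref{eq:subgrad} give
\begin{equation}\label{eq:split}
\frac\lambda2d_n(\hbeta_n,\beta)^2\le\hJ(\beta)-\hJ(\hbeta_n)\le\Big[\hJ^q(\beta)-\min_{B_n}\hJ^q\Big]+\sum_KW_K\,\hmu_{n,K}\big(g_\beta-g_{\hbeta_n}\big).
\end{equation}

Condition further on the cells of $\mathcal Q$ that contain the $X_i$. The $X_i$ are then independent with laws $\mu_K$, and $\nu_n$ has mean $\tmu_n$. By Step 1, the mean of $\hJ^q$ is minimized at $\beta$. Apply Lemma~\ref{lem:stab} on $(B_n,d_n)$. The bracket in \eqref{eq:split} is nonnegative, and its conditional mean is at most
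\[
\frac1{2\lambda}\sum_K\frac{\tmu_n(K)^2}{\hmu_n(K)}\,\E[\Lambda^2\mid K]\le\frac{2e(\eps)}\lambda .
\]

\emph{Step 4: the last term in \eqref{eq:split}.} Each $K$ contains at least $n\theta/4$ observations. By Lemma~\ref{lem:ulln}, we can replace $\hmu_{n,K}$ by $\mu_K$ at a cost $o_\PP(1)$. Comparing $\hbeta_n$ and $\beta$ with $o$ shows that $\hmu_ng_{\hbeta_n}\le0$ and $\tmu_ng_\beta\le0$. Lemma~\ref{lem:ulln} and the convergence $\hmu_n(A)\to\mu(A)$ then show that $\mu g_{\hbeta_n}$ and $\mu g_\beta$ are $o_\PP(1)$. By Lemma~\ref{lem:flat}, each of $g_{\hbeta_n}$ and $g_\beta$ is within $o_\PP(1)$ in $L^1(\mu)$ of some $D_\bullet(v)$ with $v\in C$ and $|v|\le R$. As $\mu_K\le\mu/\theta$, the last term of \eqref{eq:split} is at most $2R\|\zeta\|+o_\PP(1)$, where
\[
\zeta=\sum_KW_K\,\E[\xi\mid K]=\frac1{\sqrt n}\sum_{i=1}^n\big(\E[\xi\mid\mathcal Q]-\E[\xi\mid\mathcal P]\big)(X_i).
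\]
Given $\mathcal F_1$, this is a sum of independent centered vectors in the Hilbert space $\Aff$. Hence $\E[\|\zeta\|^2\mid\mathcal F_1]\le2\tau(\mathcal P)^2$.

By Markov's inequality, the upper limit in the lemma is at most
\[
\frac4{\lambda\delta^2}\Big(\frac{2e(\eps)}\lambda+2\sqrt2\,R\,\tau(\mathcal P)\Big).
\]
Let $\eps\to0$.
\end{proof}

For a bounded Borel function $h$, put $a_h=\E[h(X)\xi]\in\Aff$. Let $\Aff_0$ be the closure of the set of all $a_h$.

\begin{lemma}\label{lem:det}
Let $Q$ be a profile and let $\lambda>0$.
\begin{enumerate}
\item $Q$ is lower semicontinuous. For $a\in\Aff_0$, the function $J_a=Q+a+\frac\lambda2|\cdot|^2$ has a minimizer $V_\lambda(a)$ on $C$, and
\begin{equation}\label{eq:growth}
J_a(u)\ge J_a(V_\lambda(a))+\tfrac\lambda2\,d_T(u,V_\lambda(a))^2\qquad(u\in C).
\end{equation}
The map $V_\lambda$ is $1/\lambda$-Lipschitz.
\item Let $h_n\to h$ uniformly, with $h$ bounded. Let $\beta_n^\circ$ minimize $J_n(\alpha)=\mu((\sqrt n+h_n)g_\alpha)+P_\lambda(\alpha)$ over $\overline B(o,\rho)$. Then $\log_n\beta_n^\circ\to V_\lambda(a_h)$.
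\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $v_k\to v$ and $Q(v_k)\le t<\infty$. By (P1), there are $n_k\uparrow\infty$ and $\alpha_k$ with $d_T(\log_{n_k}\alpha_k,v_k)\le1/k$ and $\Phi_{n_k}(\alpha_k)\le t+1/k$. Then (P2) gives $Q(v)\le t$. So $Q$ is lower semicontinuous.

Let $a=a_h$. For large $n$, $J_n$ is $\lambda$-strongly convex for $d_n$, and
\[
J_n(\alpha)\ge\Phi_n(\alpha)-c\,d_n(\alpha,o)+\tfrac\lambda2d_n(\alpha,o)^2.
\]
As $J_n(\beta_n^\circ)\le0$, both $d_n(\beta_n^\circ,o)$ and $\Phi_n(\beta_n^\circ)$ are bounded. Take any subsequence along which $\log_n\beta_n^\circ$ converges weakly, say to $v$. Lemma~\ref{lem:flat}, with a suitable radius, gives $v\in C$ and $\mu(h_ng_{\beta^\circ_n})\to a(v)$. With (P2), this yields $\liminf J_n(\beta_n^\circ)\ge J_a(v)$. In particular $Q(v)<\infty$.

Let $Q(u)<\infty$ and let $\alpha_n$ be given by (P1). Lemma~\ref{lem:flat} likewise gives $\limsup J_n(\alpha_n)\le J_a(u)$. Since $\log$ is $1$-Lipschitz,
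\[
J_n(\alpha_n)\ge J_n(\beta_n^\circ)+\tfrac\lambda2\,d_T(\log_n\alpha_n,\log_n\beta_n^\circ)^2 .
\]
Hence $J_a(u)\ge J_a(v)+\frac\lambda2\limsup d_T(u,\log_n\beta_n^\circ)^2$ along the subsequence. Taking $u=v$ shows that the convergence to $v$ is strong. A general $u$ then gives \eqref{eq:growth} with $V_\lambda(a)=v$. So $v$ does not depend on the subsequence, and item 2 follows.

Adding the inequalities \eqref{eq:growth} for $a_h$ and $a_{h'}$ shows that $V_\lambda$ is $1/\lambda$-Lipschitz on such elements. It therefore extends to $\Aff_0$, and \eqref{eq:growth} passes to the limit by lower semicontinuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given a partition $\mathcal P$, write $\tmu_n=(1+h_n/\sqrt n)\mu$, where $h_n$ is constant on the cells. By the multinomial central limit theorem, $h_n$ converges in distribution to a Gaussian step function $h$. The element $Z_{\mathcal P}=a_h$ is centered Gaussian, with the covariance of $\E[\xi\mid\mathcal P]$. So $Z$ has the law of $Z_{\mathcal P}$ plus an independent centered Gaussian with second moment $\tau(\mathcal P)^2$. Thus $Z_{\mathcal P}\to Z$ in distribution as $\tau(\mathcal P)\to0$, and $Z\in\Aff_0$ almost surely.

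1. Put $F=Q+Z$ and $V_\lambda=V_\lambda(Z)$. By \eqref{eq:growth},
\begin{equation}\label{eq:norm}
F(u)\le F(V_\lambda)\quad\Longrightarrow\quad d_T(u,V_\lambda)^2\le|u|^2-|V_\lambda|^2 .
\end{equation}
For $\lambda'<\lambda$, comparing the two minimization problems gives $F(V_{\lambda'})\le F(V_\lambda)$. So \eqref{eq:norm} applies to $u=V_{\lambda'}$, and $|V_\lambda|$ increases as $\lambda\downarrow0$.

If $|V_\lambda|\to\infty$, then $F$ has no minimizer, by \eqref{eq:norm}. Otherwise $V_\lambda$ is Cauchy. Its limit $V$ minimizes $F$, because $F$ is lower semicontinuous and $F(V_\lambda)\le F(u)+\frac\lambda2|u|^2$ for all $u$. By \eqref{eq:norm}, every minimizer $u$ satisfies $d_T(u,V)^2\le|u|^2-|V|^2$. This proves item 1. It also shows that $\psi(V_\lambda)\to\psi(V)$ in both cases.

2. Choose $R\ge2$ so that $\psi(v)=0$ for $|v|\ge R-1$. Let $\hbeta_n,\beta_n$ be as in Lemma~\ref{lem:strat}, and let $\beta_n^\circ$ be as in Lemma~\ref{lem:det} for the above $h_n$.

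By convexity, $\beta_n=\beta_n^\circ$ if either point is at $d_n$-distance less than $R$ from $o$. Hence $\psi(\log_n\beta_n)=\psi(\log_n\beta^\circ_n)$. Skorokhod's representation of $(h_n)$ and Lemma~\ref{lem:det} give $\E\psi(\log_n\beta_n)\to\E\psi(V_\lambda(Z_{\mathcal P}))$. Let $\tau(\mathcal P)\to0$ and use Lemma~\ref{lem:strat}. We obtain
\begin{equation}\label{eq:reg}
\E\psi(\log_n\hbeta_n)\to\E\psi(V_\lambda)\qquad\text{for every }\lambda>0.
\end{equation}

It remains to remove the penalty. Let $\eta=\lambda R^2$, so that $\hbeta_n\in\mathcal N_\eta$. Let $\delta<1$, and work on the event $\{\diam\mathcal N_\eta<\delta r_n\}$. If $\halpha_n\in B_n$, then $d(\hbeta_n,o)\le d(\halpha_n,o)$. So either $\psi$ vanishes at both $\log_n\halpha_n$ and $\log_n\hbeta_n$, or $d_n(\hbeta_n,o)\le R-1$.

In the latter case, $B_n$ contains the initial piece of $[\hbeta_n,\halpha_n]$ of $d_n$-length $\min\{1,d_n(\hbeta_n,\halpha_n)\}$. By convexity, $\hPhi_n\le\hPhi_n(\hbeta_n)$ on this piece, which thus lies in $\mathcal N_\eta$. So $d_n(\halpha_n,\hbeta_n)<\delta$. In both cases, $|\psi(\log_n\halpha_n)-\psi(\log_n\hbeta_n)|$ is at most $\delta$ times the Lipschitz constant of $\psi$. Now let $n\to\infty$, then $\lambda\to0$, then $\delta\to0$. Lemma~\ref{lem:near} and \eqref{eq:reg} give item 2.

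3. If $V\ne\infty$ almost surely, apply item 2 to cutoff functions. It shows that no mass escapes to infinity, so it extends to all bounded Lipschitz $\psi$. Finally, $J_Z(V_\lambda)\le0$ gives $Q(V_\lambda)\le\|Z\|\,|V_\lambda|$. If $Q$ is superlinear, $V_\lambda$ therefore stays bounded.

Nothing above requires $n$ to run through all the integers.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compact}]
Put $\Phi_n^\sharp(v)=\inf\{\Phi_n(\alpha):\log_n\alpha=v\}$, with $\inf\emptyset=\infty$. Any sequence of functions on a separable metric space has a $\Gamma$-convergent subsequence \cite[Theorem 8.5]{dalmaso}. A $\Gamma$-limit of $\Phi_n^\sharp$ satisfies (P1), and it satisfies (P2) for strong convergence. Since $T$ is proper, it is a profile.

For $\ell(z)=z^2$, strong convexity gives $\phi(\alpha)\ge d(o,\alpha)^2$. So every profile at scale $n^{-1/2}$ satisfies $Q(v)\ge|v|^2$. Theorem~\ref{thm:main}(3) then applies along the subsequences.
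\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
Put $e_t(h)=t^{-1}\log\bary((1+th)\mu)$. Let $h,h'$ be bounded and centered. The two objectives are $2$-strongly convex. Up to a constant, they differ by $t\,\E[(h-h')(X)(d(\cdot,X)^2-d(\cdot,o)^2)]$. By \eqref{eq:quad}, this function is $2t\|h-h'\|_\infty\E d_X$-Lipschitz. Hence
\begin{equation}\label{eq:lip}
d_T(e_t(h),e_t(h'))\le\|h-h'\|_\infty\,\E d_X .
\end{equation}
Moreover $e_t(h)=(t'/t)\,e_{t'}(th/t')$ and $e_t(0)=0$. So in (a) it suffices to consider simple $h$ and $t=n^{-1/2}$. We write $e^n$ for $e_{n^{-1/2}}$.

For a partition $\mathcal P$, write $\tmu_n=(1+h_n/\sqrt n)\mu$ as before. Put $v_A=\iint d^2\,d\mu_A\,d\mu_A$ and $s(\mathcal P)^2=\sum_A\mu(A)v_A$. Since $H$ is separable and $\E d_X^2<\infty$, every partition has refinements with $s$ arbitrarily small. Let $\mathcal F$ record the cells that contain the $X_i$. Apply Lemma~\ref{lem:stab} given $\mathcal F$, with $\lambda=2$ and, by \eqref{eq:quad}, $\Lambda_i=2d(Y_i,Y_i')/n$. This gives
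\begin{equation}\label{eq:barstab}
\E\big[d_T(\sqrt n\log\halpha_n,e^n(h_n))^2\mid\mathcal F\big]\le\tfrac12\sum_A\hmu_n(A)v_A .
\end{equation}

Assume (a), and let $\mathcal P$ refine the partition given in (b). By \eqref{eq:lip}, the pair $(e^n(h_n),h_n)$ converges in distribution. By \eqref{eq:barstab}, $e^n(h_n)$ is within $s(\mathcal P)$ of $\sqrt n\log\halpha_n$ in $L^2$. Since $s(\mathcal P)$ is arbitrarily small, the laws in (b) form a Cauchy sequence for the Prokhorov metric. This metric is complete, which proves (b).

Assume (b), and let $h$ be simple and centered. Given $\eps>0$, choose $\mathcal P$ with $s(\mathcal P)\le\eps$ and with $h$ almost everywhere constant on each cell. Let $\Omega_n=\{\|h_n-h\|_\infty<\eps\}\in\mathcal F$. The limit of $h_n$ is a nondegenerate Gaussian on the space of centered step functions of $\mathcal P$. So $\PP(\Omega_n)$ has a positive limit, and by (b) the law of $\sqrt n\log\halpha_n$ given $\Omega_n$ converges.

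For large $n$, we have $\hmu_n(A)\le2\mu(A)$ on $\Omega_n$. By \eqref{eq:lip} and \eqref{eq:barstab}, the mean distance to the point $e^n(h)$ under this conditional law is at most $\eps(1+\E d_X)$. Testing with bounded Lipschitz functions gives
\[
\limsup_{n,m}\ \min\{1,d_T(e^n(h),e^m(h))\}\le2\eps(1+\E d_X).
\]
As $\eps$ is arbitrary, $e^n(h)$ is a Cauchy sequence.
\end{proof}

\subsection{Proofs for Section~\ref{sec:special}}\label{app:special}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Let $\rho_1=\min\{\rho_0,\rho/3\}$ and $0<t\le\rho_1$. For $x\neq o$, put $s=\min\{d_x,\rho_1\}$.

\emph{Step 1: $d(\cdot,x)-b_x$ is $4t/s$-Lipschitz on $\overline B(o,t)$.} Let $\alpha,\beta$ be in this ball. Let $y\in[o,x]$ satisfy $d(o,y)=s$, and let $y'$ be the point that divides $[\alpha,x]$ in the same proportion. Convexity of the metric gives $d(y,y')\le t$. Since $y'\in[\alpha,x]$,
\[
d(\beta,x)-d(\alpha,x)\le\Delta:=d(\beta,y')-d(\alpha,y').
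\]
In the cone, $d(\alpha,y)^2=s^2+2s\,b_x(\alpha)+|\alpha|^2$, and likewise for $\beta$. With \eqref{eq:quad}, this yields
\[
\Delta\cdot\big(d(\beta,y')+d(\alpha,y')\big)\le2s\big(b_x(\beta)-b_x(\alpha)\big)+4t\,d(\alpha,\beta).
\]
The second factor on the left is within $4t$ of $2s$, and $|\Delta|\le d(\alpha,\beta)$. Hence $\Delta\le b_x(\beta)-b_x(\alpha)+4t\,d(\alpha,\beta)/s$. Exchanging $\alpha$ and $\beta$ proves the claim.

\emph{Step 2: the remainder $R_x=f_x-D_x$.} If $d_x\ge2t$, Step 1 and the mean value theorem show that $R_x$ is Lipschitz on $\overline B(o,t)$ with constant $tM(d_x)+4t\ell'(d_x)/s$. If $0<d_x<2t$, the constant is at most $2\ell'(3t)\le6tM(d_x)$. If $x=o$ is an atom, it is at most $\ell'(t)-\ell'_+(0)\le ct$. In all cases the constant is at most $t\,\overline M(x)$, for some $\overline M\in L^1(\mu)$ that does not depend on $t$.

\emph{Step 3: second derivatives along rays.} Fix $v\in T$ and $x\ne o$. For small $t$, the point $tv$ moves linearly in one simplex. The segments $[tv,x]$ lie in a fixed ball. Since $H$ is proper, this ball meets finitely many closed simplices, say $k$. Each closed simplex is convex, because its straight segments are limits of local geodesics, and local geodesics in a CAT(0) space are geodesics. So $[tv,x]$ is a concatenation of at most $k$ straight segments, each in one simplex.

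Thus $d(tv,x)$ is a minimum, over finitely many sequences of simplices, of the infimum of a sum of Euclidean distances between points of prescribed faces. By the Tarski--Seidenberg theorem, it is a semialgebraic function of $t$. A semialgebraic function is monotone on some interval $(0,t_0)$ \cite[Chapter 3]{dries}. The quotient $t^{-2}(d(tv,x)-d_x-t\,b_x(v))$ is semialgebraic, and it is bounded by Step 1. It therefore has a finite limit $\kappa_x(v)$ as $t\downarrow0$. By Taylor's formula,
\begin{equation}\label{eq:second}
t^{-2}R_x(tv)\to\ell'(d_x)\kappa_x(v)+\tfrac12\ell''(d_x)b_x(v)^2 .
\end{equation}
If $o$ is an atom, then $t^{-2}R_o(tv)\to\frac12\ell''(0)|v|^2$.

\emph{Step 4: conclusion.} Write $\Phi_n(v/\sqrt n)=\sqrt n\,D(v)+Q_n(v)$, where $Q_n(v)=n\,\E R_X(v/\sqrt n)\ge0$. By Step 2, the $Q_n$ are equi-Lipschitz on bounded sets. By Steps 2 and 3 and dominated convergence, $t^{-2}\E R_X(tv)$ converges as $t\downarrow0$ to a finite limit $Q_\infty(v)$. Hence $Q_n\to Q_\infty$ locally uniformly, and $Q=Q_\infty$ on $C$.

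Condition (P1) holds with $\alpha_n=v/\sqrt n$. For (P2), let $v_n\to v$; weak and strong convergence agree because $T$ is proper. If $v\notin C$, then $\sqrt nD(v_n)\to\infty$. If $v\in C$, then $\Phi_n(v_n/\sqrt n)\ge Q_n(v_n)\to Q(v)$. This proves item 1.

Since $\log$ is $1$-Lipschitz, $d(tv,x)^2\ge d_x^2+2t\,d_xb_x(v)+t^2|v|^2$. So $\kappa_x(v)\ge(|v|^2-b_x(v)^2)/(2d_x)$, and \eqref{eq:second} gives item 2.

On $C$, the function $Q$ is continuous and homogeneous of degree $2$. If it is positive away from $0$, compactness gives $Q(v)\ge c|v|^2$. Theorem~\ref{thm:main}(3) then proves item 3.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:poly}]
The case $\mu=\delta_o$ is trivial. For $\ell(z)=z^p$ with $p\ge2$, we have $M(z)=p^2(z+\rho)^{p-2}$, so the stated moment gives both Assumption~\ref{as:moment} and the integrability of $M$. For the pseudo-Huber loss, $L$ and $M$ are bounded. In each case $\ell''>0$ on $(0,\infty)$, and $\ell'$ is differentiable at $0$. So Theorem~\ref{thm:poly}(3) applies. For $p=2$, $Q$ is a limit of $2$-strongly convex functions on $C$, so $Q+Z$ has a unique minimizer.
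\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
We first check the facts stated before the theorem. For a component $\Delta$ of $H\setminus\{o\}$, let $e_\Delta$ be its unit vector and let $m_\Delta=\int_\Delta\ell'_-(d_x)\,d\mu$. The sum $m=\sum_\Delta m_\Delta$ is finite and positive, and $D(e_\Delta)\ge m-2m_\Delta$. So $e_\Delta\in C$ forces $m_\Delta\ge m/2$, which holds for at most two components. Also $D(e_\Delta)\ge m/2$ for all but finitely many $\Delta$. Hence $C=\{0\}$ implies $\inf_\Delta D(e_\Delta)>0$.

1. Let $u_n=\sigma F_N^{-1}\circ G_n$ and $u=\sigma F_N^{-1}\circ G$, with values in $[-\infty,\infty]$. Then $\Phi_n(\gamma(r_nz))=\int_0^zu_n$ for $z\in C$. We claim that the function equal to $Q(z)=\int_0^zu$ on $C$, and to $+\infty$ elsewhere, is a profile. By symmetry we only consider $z\ge0$, and $z=0$ is trivial.

Let $z>0$ and $Q(z)<\infty$. For $0<z'<z$, the increasing functions $u_n$ are eventually uniformly bounded on $[0,z']$. So $\int_0^{z'}u_n\to Q(z')\le Q(z)$. A diagonal argument gives (P1).

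For (P2), suppose that $\log_n\alpha_n\to v$ weakly along a subsequence on which $\Phi_n(\alpha_n)$ is bounded. By Lemma~\ref{lem:flat}, $v\in C$; say $v=z>0$. Let $\Delta$ be the corresponding component. The complement in $T$ of the open ray through $z$ is closed and convex. So eventually $\alpha_n\in\Delta$, and $d_n(\alpha_n,o)\to z$. Let $\gamma(y_n)$ be the last point of $[o,\alpha_n]$ on $\gamma$, and let $t_n=d(o,\alpha_n)-y_n$.

Since $\mu(\Delta)>0$, there is $\eps>0$ such that $A=\{x:\gamma(\eps)\in[o,x]\}$ has positive mass. For $x\in A$ and large $n$, we have $d(\alpha_n,x)=d_x-y_n+t_n$ and $b_x(\log\alpha_n)=-y_n-t_n$. Hence
\[
f_x(\alpha_n)-D_x(\log\alpha_n)\ge2\ell'_-(d_x)\,t_n .
\]
The left side is nonnegative for all $x$, and $D\ge0$. So $\Phi_n(\alpha_n)\ge c\sqrt n\,t_n/r_n$. It follows that $t_n/r_n\to0$ and $y_n/r_n\to z$. The function $\phi$ is increasing along $[o,\alpha_n]$, so $\Phi_n(\alpha_n)\ge\int_0^{y_n/r_n}u_n$. Fatou's lemma gives (P2).

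On $C$ we have $Z(z)=\sigma Nz$. Let $a<b$ be continuity points of $G$. Up to a null event, $V\in(a,b]$ if and only if $u(a)+\sigma N<0<u(b)+\sigma N$. This event has probability $G(b)-G(a)$. Theorem~\ref{thm:main}, under Assumption~\ref{as:scale}(b), now gives item 1.

2. Sufficiency follows from item 1, since no mass escapes. Conversely, suppose that $\log_n\halpha_n$ converges in distribution. By Helly's theorem, every subsequence of $(G_n)$ has a further subsequence that converges to some increasing $G$ with values in $[0,1]$. By item 1 along that subsequence, $dG$ is the limit law. So $G$ is a distribution function, and it does not depend on the subsequence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:comb}]
Let $Y$ be the projection of $X$ on $[-1,1]$. Then $\E Y=\frac1{14}-\frac5{21}=-\frac16$. For $z\in[-1,1]$, up to an additive constant,
\[
\E\,d(z,X)^2=\E(z-Y)^2+\sum_{k\ge1}4^{-k}|z-4^{-k}| .
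\]
The right derivative of this function is $2z$ for $z\le0$. For $0<z<1$ it is
\[
2z+2\sum_{k:\,4^{-k}\le z}4^{-k}=2z+\tfrac83\,4^{\lfloor\log_4z\rfloor}.
\]
There are two directions at $0$, and both derivatives vanish. So $o=0$ is the barycenter, $C=\R$, and the above derivative is $\Psi'_+$.

Let $r_n=n^{-1/2}$ and $1<t<2$. For $j\ge1$, the quantity $\sqrt n\,\Psi'_+(r_nt)$ equals $2t+\frac83$ when $n=16^j$, and $2t+\frac43$ when $n=4\cdot16^j$. So $G_n$ does not converge weakly, and Theorem~\ref{thm:tree} gives the first claim.

Now suppose that $\log_n\halpha_n$ converges in distribution at some scale. For $t<0$ we have $G_n(t)=F_N(2\sqrt n\,r_nt/\sigma)$. By Theorem~\ref{thm:tree}, $\sqrt n\,r_n$ has a limit in $(0,\infty]$. A finite limit would make $\sqrt n\log\halpha_n$ converge, which we have excluded. So $\sqrt n\,r_n\to\infty$. Since $|\Psi'_+(z)|\ge2|z|$, the limit law is $\delta_0$.
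\end{proof}

\end{document}
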